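\documentclass[10pt]{amsart}
\usepackage{tikz}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The Erd\H{o}s square packing problem for tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h(n)$ be the largest possible sum of the side lengths of $n$ squares that tile a unit square.
Its value is known when $n+1$ is not a perfect square.
We settle the remaining case for all large $n$, by proving that $h(k^2-1)=k-\frac{k-1}{k^2-k-1}$ for every sufficiently large $k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

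\section{Introduction}

Place $n$ non-overlapping squares in a unit square, and write $f(n)$ for the largest possible sum of their side lengths.
The problem of finding $f(n)$ is due to Erd\H{o}s \cite{Erd94}, who conjectured that $f(k^2+1)=k$.
Erd\H{o}s--Soifer \cite{ES95} and Campbell--Staton \cite{CS05} found packings of $k^2+2c+1$ squares with sum $k+c/k$ for $|c|<k$, and Praton \cite{Pra08} showed that their optimality is equivalent to this conjecture.
See \cite{Sin26,Yan26} for recent work on $f$.

Staton--Tyler \cite{ST07} introduced two variants and asked when they agree with $f$.
In the first, $g(n)$, the squares must be axis-parallel.
In the second, $h(n)$, they must \emph{tile} the unit square, which is possible for $n\neq2,3,5$.
(Tiles are automatically axis-parallel. Their sizes are determined by the combinatorial type of the tiling \cite{BSST40}, so the maximum exists.)
Baek--Koizumi--Ueoro \cite{BKU24} proved that $g(k^2+2c+1)=k+c/k$ for $|c|<k$.
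Together with the tilings of \cite{ES95,ST07}, this gives $h(n)=g(n)$ whenever $n+1$ is not a perfect square.

For $n=k^2-1$, the value of $g$ is attained by a grid with one empty cell, which is not a tiling.
Praton \cite{Pra11} proved that $h(8)=13/5$ and gave the first of the bounds
$$
k-\frac1{k-1}\leq h(k^2-1)\leq k-\frac1k .
$$
The value for $k\geq4$ is left open in both \cite{Pra11} and \cite{BKU24}.
We show that neither bound is the truth.

\begin{theorem}\label{main}
For every integer $k\geq3$, we have
$$
k-\frac{k-1}{k^2-k-1}\leq h(k^2-1)<k-\frac1k .
$$
Moreover, there is an absolute constant $k_0$ such that
$$
h(k^2-1)=k-\frac{k-1}{k^2-k-1}\qquad\text{for all }k\geq k_0 .
$$
\end{theorem}

Thus $h(n)$ is now known for all but finitely many $n$.
For large $k$, the cost of filling the empty cell is exactly $1/(k(k^2-k-1))$.
The formula also gives Praton's value when $k=3$.
We have not computed $k_0$, and we do not prove equality for $4\leq k<k_0$.

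Our starting point is the two proofs in \cite{BKU24}.
Lemma~\ref{Wone} below is Baek's lattice-point count, and the identity \eqref{mass} with unit spacing is a form of the Koizumi--Ueoro count along equally spaced lines.
These give the bound $k-1/k$.
To go further, we give every term of the count a position, and study the resulting moments as the lines are translated and their spacing is changed.
The flow that we use is obtained from the electrical network of Brooks--Smith--Stone--Tutte \cite{BSST40} by subtracting $1$ from every current.
The convexity of the moments is analogous to Maxwell's lifting of a stressed planar framework, but no knowledge of that theory is needed.

\section{The proofs}

\subsection{The lower bound}

\begin{theorem}\label{lower}
For every $k\geq3$, we have $h(k^2-1)\geq k-(k-1)/(k^2-k-1)$.
\end{theorem}

\begin{proof}
Put $s=k^2-k-1$ and $m=(k-1)(k-2)$.
Divide $[0,(k-1)^2]^2$ into squares of side $k-1$, and replace the top right one by the square $[m,s]^2$ of side $2k-3$.
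The rest of $[0,s]^2$ consists of two rectangles with sides $k-2$ and $m$.
Fill each with $k-1$ squares of side $k-2$ (Figure~\ref{fig}).
This uses $(k-1)^2+2(k-1)=k^2-1$ squares, whose sides add up to
$$
(k^2-2k)(k-1)+(2k-3)+2(k-1)(k-2)=ks-(k-1).
$$
Dividing by $s$ gives the claim.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.3]
\foreach \x/\y in {0/0,3/0,6/0,0/3,3/3,6/3,0/6,3/6} {\draw (\x,\y) rectangle ++(3,3);}
\foreach \t in {0,2,4} {
  \filldraw[fill=lightgray] (\t,9) rectangle ++(2,2);
  \filldraw[fill=lightgray] (9,\t) rectangle ++(2,2);}
\draw (6,6) rectangle (11,11);
\end{tikzpicture}
\caption{The tiling for $k=4$, which gives $h(15)\geq 41/11$}
\label{fig}
\end{figure}

\subsection{Rulers}

From now on, fix a tiling of $[0,k]^2$ by squares $S_1,\dots,S_{k^2-1}$.
Let $S_i$ have side $d_i$ and projection $[a_i,b_i]$ to the vertical axis.
Define $\lambda$ and $\eps$ by
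$$
\sum_i d_i=k^2-\lambda,\qquad \lambda=1+\eps .
$$
The corresponding tiling of the unit square has total side length $k-\lambda/k$.
So we must prove that $\eps>0$, and that $\eps\geq1/(k^2-k-1)$ when $k$ is large.
Since $\sum d_i^2=k^2$, we have
\begin{equation}\label{variance}
\sum_i(d_i-1)^2=1+2\eps .
\end{equation}

Call a real number \emph{generic} if it is none of the $a_i,b_i$.
For generic $Y$, put
$$
C(Y)=\#\{i\mid a_i<Y<b_i\},\qquad H(Y)=\sum_{a_i<Y<b_i}(d_i-1).
$$
Then $H=k-C$ on $(0,k)$, $H=0$ outside, and $\int H=\lambda$.
A jump of $H$ is called a \emph{pole}.
It is a \emph{source} if $H$ jumps up and a \emph{sink} if $H$ jumps down, with multiplicity the size of the jump.
The function $C$ can jump only at the poles, at $0$ and at $k$.

A \emph{ruler} with center $Y$ and spacings $\mu_+,\mu_->0$ is the family of horizontal lines at the heights
$$
L_j=Y+j\mu_+\quad(j\geq0),\qquad L_j=Y+j\mu_-\quad(j\leq0),
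$$
which are required to be generic.
It is \emph{straight}, with spacing $\mu$, if $\mu_+=\mu_-=\mu$.
For a ruler we put
$$
\ell=\#\{j\mid 0<L_j<k\},\qquad W=\sum_jH(L_j),\qquad
\sigma_{ij}=\begin{cases}
+1&\text{if }[L_j,L_{j+1}]\subset(a_i,b_i),\\
-1&\text{if }[a_i,b_i]\subset(L_j,L_{j+1}),\\
0&\text{otherwise.}\end{cases}
$$
When $\sigma_{ij}\neq0$, we define a weight and a position by
$$
w_{ij}=\sigma_{ij}(d_i-L_{j+1}+L_j),\qquad \rho_{ij}=j+\sigma_{ij}(L_j-a_i)/w_{ij}.
$$
Then $w_{ij}>0$, $j<\rho_{ij}<j+1$, and
\begin{equation}\label{local}
w_{ij}\rho_{ij}=\sigma_{ij}(Y+jd_i-a_i),\qquad w_{ij}(j+1-\rho_{ij})=|b_i-L_{j+1}|.
\end{equation}
Let $\nu$ be the measure with an atom of weight $w_{ij}$ at each $\rho_{ij}$, and let $|\nu|$ be its total mass.
Writing $x_+=\max(x,0)$, we define the \emph{moments}
$$
F^+=\int\rho_+\,d\nu(\rho),\qquad F^-=\int(-\rho)_+\,d\nu(\rho).
$$
Note that $F^+$ does not depend on $\mu_-$, and $F^-$ does not depend on $\mu_+$.

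\begin{lemma}\label{identities}
Every ruler satisfies
\begin{equation}\label{counts}
\sum_{i,j}\sigma_{ij}=(\ell-k)k+1-W,\qquad \sum_{i,j}\sigma_{ij}d_i=(\ell-k)k+\lambda .
\end{equation}
In particular, a straight ruler satisfies
\begin{equation}\label{mass}
|\nu|=\lambda-\mu+\mu W+(k-\ell)k(\mu-1).
\end{equation}
Moreover, for every ruler,
\begin{equation}\label{moments}
\begin{aligned}
F^+&=\sum_i(b_i-Y)_++\sum_{j\geq0}\Big(jk\one_{(0,k)}(L_j)+(Y-L_j)C(L_j)-\int_{L_j}^\infty C\Big),\\
F^-&=\sum_i(Y-a_i)_++\sum_{j\leq0}\Big(|j|k\one_{(0,k)}(L_j)+(L_j-Y)C(L_j)-\int_{-\infty}^{L_j}C\Big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
If $S_i$ meets $q_i$ lines, then $\sum_j\sigma_{ij}=q_i-1$.
Since $\sum q_i=\ell k-W$ and $\sum q_id_i=\ell k$, we get \eqref{counts} and \eqref{mass}.

Using $k\one_{(0,k)}=\sum_id_i\one_{(a_i,b_i)}$, we split the right side of the formula for $F^+$ into contributions of single squares.
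Squares with $b_i<Y$ contribute nothing.
If $b_i>Y$, let $p$ be the least $j\geq0$ with $L_j>a_i$, let $q$ be the number of lines with $j\geq0$ that meet $S_i$, and put $t_j=Y+jd_i-a_i$.
The contribution of $S_i$ is
$$
b_i-Y-pd_i+\sum_{j=p}^{p+q-1}(Y+jd_i-b_i)=-t_{p-1}+\sum_{j=p-1}^{p+q-2}t_j=\sum_{j\geq0}\sigma_{ij}t_j .
$$
Now apply \eqref{local}. The formula for $F^-$ follows by reflection.
\end{proof}

The $j$th bracket in \eqref{moments} is independent of $L_j$ as long as $L_j$ crosses no pole and neither $0$ nor $k$, and it is then affine in $Y$.
Hence:
\begin{itemize}
\item[$(*)$] \emph{While no line crosses a pole, $0$ or $k$, the moments $F^\pm$ are independent of the spacings and are convex functions of $Y$.}
\end{itemize}

For the straight ruler with center $y$ and spacing $1$, we write $W(y)$ and $\nu_y$, and we call $y$ the \emph{time}.
The function $W(y)$ has period $1$ and mean $\lambda$, and $|\nu_y|=W(y)+\eps$ by \eqref{mass}.

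\begin{lemma}\label{Wone}
After exchanging the two coordinates if necessary, $W(y)\geq1$ wherever it is defined.
In particular, $\eps\geq0$.
\end{lemma}

\begin{proof}
Define $W'(x)$ in the same way with vertical lines.
Let $S_i$ meet $p_i$ of the vertical lines $x+\mathbb Z$ and $q_i$ of the horizontal lines $y+\mathbb Z$.
Then $|p_i-q_i|\leq1$, and counting the points of $(x,y)+\mathbb Z^2$ gives $\sum p_iq_i=k^2$.
Therefore
$$
0\leq\sum_i(p_i-1)(q_i-1)=W'(x)+W(y)-1 .
$$
So the integer-valued functions $W$ and $W'$ cannot both take a value less than $1$.
\end{proof}

We assume $W(y)\geq1$ from now on.
It follows that the times with $W(y)\geq2$ have measure at most $\eps$ in each period.

\subsection{A flow}

We draw a graph in the $(\rho,y)$-plane.
A node $(j,y)$ has \emph{row} $j\in\mathbb Z$, \emph{time} $y$ and \emph{height} $j+y$.
For each $i$ with $d_i\neq1$ and each $j\in\mathbb Z$, join $(j,a_i-j)$ to $(j+1,b_i-j-1)$ by a straight edge.
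Direct it toward increasing time, and let it carry the flux $|d_i-1|$.
Thus \emph{the flux of an edge equals its duration}.

The net outflow at a node of height $z$ is $H(z+)-H(z-)$.
So each pole gives one source node or sink node in every row, and flux is conserved at all other nodes.
We fix a decomposition of the flow into directed paths, and think of it as a fluid that is injected at the sources, moves along the edges, and is removed at the sinks.
The edge indexed by $(i,j)$ is present at time $y$ exactly when $\sigma_{ij}\neq0$, and it is then at position $\rho_{ij}$.
Hence $\nu_y$ is the distribution of the fluid at time $y$.

Put $M(y)=\int\rho\,d\nu_y$.
Fluid on an edge of flux $w$ has velocity $\pm1/w$, so \eqref{counts} gives
\begin{equation}\label{drift}
M'(y)=1-W(y).
\end{equation}
In addition, $M$ jumps by $r$ at a simple source in row $r$, and by $-r$ at a simple sink in row $r$.

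\begin{theorem}\label{strict}
For every $k\geq3$, we have $\eps>0$.
\end{theorem}

\begin{proof}
Suppose that $\eps=0$, so that $W(y)=1$ and $|\nu_y|=1$ at all times.
We first show that some integer is a pole.
Let $\eta>0$ be small.
For straight rulers of spacing $1+\eta$, the average of $W$ over the center is $1/(1+\eta)$, so one of them has $W\leq0$.
By \eqref{mass} it has $\ell<k$.
After renumbering, its lines therefore satisfy $|L_j-j|<k\eta$ for $0\leq j\leq k$.
If no integer were a pole, this would give $W=1$ for small $\eta$, a contradiction.

Since $W(y)$ is constant, each time that carries a pole carries both a source and a sink.
So there is a source $(r,0)$, and a sink $(r',\beta)$ at the next time $\beta\in(0,1]$ that carries a pole.
As the total mass is $1$, the measure $\nu_y$ tends to the unit mass at $r$ as $y\downarrow0$, and to the unit mass at $r'$ as $y\uparrow\beta$.
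By \eqref{drift}, $r=r'$.
By $(*)$, applied with center $r+y$, the function $\int|\rho-r|\,d\nu_y$ is convex on $(0,\beta)$.
It tends to $0$ at both ends, so it vanishes.
This is impossible, because the positions $\rho_{ij}$ are not integers.
\end{proof}

\subsection{The poles of a nearly optimal tiling}

It remains to prove the following.

\begin{theorem}\label{sharp}
If $k$ is sufficiently large, then $\eps\geq1/(k^2-k-1)$.
\end{theorem}

Suppose to the contrary that there are tilings with $k\to\infty$ and
\begin{equation}\label{assume}
0<\eps<\frac1{k^2-k-1}.
\end{equation}
All asymptotic notation refers to this sequence and is uniform in the other parameters.
We may reflect a tiling in its horizontal midline.
This reverses time and exchanges sources with sinks.

Put $K=\max C$.
By \eqref{variance} and the Cauchy--Schwarz inequality, $(C-k)^2\leq(1+2\eps)C$ on $(0,k)$, so $K\leq(1+o(1))k$.
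Each node lies on at most $2K$ edges.
By a \emph{strip} we mean the region between two consecutive rows.

\begin{lemma}\label{transport}
Fix $R$ strips and a time interval of length $T<1$.
Suppose that an amount $\theta$ of the fluid traverses at least $R$ whole edges in these strips during this interval.
Then $\theta\leq KT/R$.
\end{lemma}

\begin{proof}
The relevant edges in one strip come from squares that meet a common horizontal line.
So there are at most $RK$ relevant edges in all.
Let $\theta_e$ be the amount of our fluid that traverses the relevant edge $e$.
Then $\sum\theta_e\geq R\theta$.
Since $\theta_e$ is at most the duration of $e$, we also have $\sum\theta_e^2\leq\theta T$.
Hence $(R\theta)^2\leq RK\theta T$.
\end{proof}

\begin{lemma}\label{pairs}
The sources and sinks of the flow can be grouped into \emph{pairs} $P_m$, $m\in\mathbb Z$.
Each $P_m$ consists of a simple source $(r_m,\alpha_m)$ and a simple sink $(r'_m,\beta_m)$, where
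$$
\alpha_m\leq\beta_m,\qquad \alpha_{m+1}-\beta_m\geq\frac1{6k}.
$$
We have $W=2$ on $(\alpha_m,\beta_m)$ and $W=1$ on $(\beta_m,\alpha_{m+1})$.
\end{lemma}

\begin{proof}
Consider two sources at times $\alpha\leq\alpha'$, allowing them to be a single source of multiplicity at least $2$.
Choose $y\in(\alpha',\alpha'+2\eps)$ with $W(y)=1$.
The edges leaving these sources carry total flux at least $2$.
There are at most $4K$ of them, and each one that ends before time $y$ has flux less than $y-\alpha$.
Thus $1+\eps\geq2-4K(y-\alpha)$, which gives $\alpha'-\alpha\geq1/(5k)$.
By reflection, the same holds for two sinks.

Now split the sources and sinks into groups, cutting at each gap in time longer than $2\eps$.
Each group has at most one source and at most one sink.
On each such gap $W$ is constant, and hence equal to $1$.
Since $W$ rises by $1$ at a source, falls by $1$ at a sink, and is always at least $1$, the claim follows.
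\end{proof}

Let $p\geq1$ be the number of pairs per period, so that $P_{m+p}$ is the translate of $P_m$ by $(-1,1)$.
Put $\eps_m=\beta_m-\alpha_m$ and $\Delta_m=r'_m-r_m$.
The height of the sink of $P_m$ exceeds that of its source by $\Delta_m+\eps_m$.
Since $\int_0^1W=\int H=\lambda$, we obtain
\begin{equation}\label{sums}
\sum_{m=1}^p\eps_m=\eps,\qquad\sum_{m=1}^p\Delta_m=1 .
\end{equation}
We call $(\beta_m,\alpha_{m+1})$ a \emph{band}, and say that it is \emph{free} if it contains no integer.
At most one band per period is not free.
On each band, $|\nu_y|=\lambda$ and $M$ is constant.

Let $\theta_m$ be the amount of fluid that goes from the source of $P_m$ to the sink of $P_m$.
The fluid that is present both before $\alpha_m$ and after $\beta_m$ is said to \emph{pass} $P_m$.
Its mass is $\lambda-(1-\theta_m)=\eps+\theta_m$.
We put
$$
A_m=\lim_{y\uparrow\alpha_m}\int|\rho-r'_m|\,d\nu_y,\qquad
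B_m=\lim_{y\downarrow\beta_m}\int|\rho-r_m|\,d\nu_y,\qquad
u_m=\frac{k^2\eps_m}{\gamma_m},
$$
where $\gamma_m=1$ if $|\Delta_m|=1$, and $\gamma_m=2$ otherwise.
By \eqref{assume} and \eqref{sums},
\begin{equation}\label{budget}
\sum_{m=1}^p\gamma_mu_m\leq1+o(1).
\end{equation}

\begin{lemma}\label{cost}
The following statements hold.
\begin{enumerate}
\item[(a)] We have $\theta_m\leq K\eps_m/\gamma_m$.
The fluid that does not pass $P_m$ contributes $o(1)$ to $A_m$ and $B_m$.
Consequently $A_m,B_m\leq u_m+o(1)$.
\item[(b)] An amount $1-o(1)$ of fluid goes from the source of $P_m$ to the sink of $P_{m+1}$.
\item[(c)] If the band $(\beta_m,\alpha_{m+1})$ is free, then $B_m+A_{m+1}\geq1-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bound on $\theta_m$ follows from Lemma~\ref{transport}.
We use the strips between the two rows if $\Delta_m\neq0$, and the two strips adjacent to the common row if $\Delta_m=0$.

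Next consider, at time $\beta_m$, the fluid injected at the source of $P_m$.
The part that is still on its first edge contributes at most $\eps_m$ per edge to $B_m$, and so $O(k\eps)$ in all.
The remaining part has mass at most $2K\eps$.
Put $R=\lfloor\sqrt k\rfloor$.
By Lemma~\ref{transport}, the fluid at distance more than $R+1$ from row $r_m$ has mass at most $2K\eps/R$.
All distances are at most $k+O(1)$, so the total contribution is $O(k^{3/2}\eps)=o(1)$.
The argument for $A_m$ is symmetric.
Finally, the passing fluid contributes at most $(\eps+\theta_m)(k+O(1))\leq u_m+o(1)$.

(b) The amount in question is at least $1-\theta_m-(\eps+\theta_{m+1})$.

(c) On the band we have $|M-\lambda r_m|\leq B_m$ and $|M-\lambda r'_{m+1}|\leq A_{m+1}$.
This proves the claim if $r_m\neq r'_{m+1}$.
Suppose that both rows equal $r$.
By $(*)$, the function $\int|\rho-r|\,d\nu_y$ is convex on the band, so its average is at most $(B_m+A_{m+1})/2$.
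On the other hand, the fluid in (b) travels along whole edges from time $\alpha_m$ to time $\beta_{m+1}$.
On every edge, the time average of $\min(|\rho-r|,1)$ is at least $1/2$.
The band makes up a fraction $1-o(1)$ of this time interval, so the average above is at least $1/2-o(1)$.
\end{proof}

We can now describe $H$ completely.
The symbol $\one_G$ denotes the indicator function of $G$.

\begin{proposition}\label{structure}
For large $k$, we have $H=\one_G+\one_{G'}$, where $G=(z,z+\lambda_0)$ and $G'$ are disjoint open intervals, $\lambda_0\geq1$, and $G'$ may be empty.
Moreover, for all small $t>0$, the straight ruler with $L_0=z-t$ and $L_1=z+\lambda_0+t$ has $W=0$ and $\ell=k-1$.
\end{proposition}

\begin{proof}
If $p=1$, then $H=\one_G$ with $\lambda_0=\lambda$.
The ruler in the statement has $W=0$ and $\ell\in\{k-1,k\}$, and \eqref{mass} excludes $\ell=k$.
So assume that $p\geq2$.

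\smallskip
\emph{Step 1: one pair accounts for almost all of $\eps$.}
If $p\geq3$, number the pairs so that both bands adjacent to $P_1$ are free.
By Lemma~\ref{cost}, both $u_0+u_1$ and $u_1+u_2$ are at least $1-o(1)$.
If $p=2$, then \eqref{sums} lets us number the pairs so that $\Delta_0$ is even.
Then $\gamma_0=2$, and a free band gives $u_0+u_1\geq1-o(1)$.
In both cases, \eqref{budget} shows that
$$
u_1=1+o(1),\qquad|\Delta_1|=1,\qquad u_m=o(1)\quad\text{for }m\not\equiv1\pmod p .
$$
Since $P_1$ is adjacent to a free band, one of $A_1$ and $B_1$ is $1+o(1)$.

Write $r,r',\alpha,\beta,\Delta$ for $r_1,r'_1,\alpha_1,\beta_1,\Delta_1$, and put $z=r+\alpha$.
By Lemma~\ref{cost}(a),
$$
(\eps+\theta_1)\big(\max(z,k-z)+O(1)\big)\geq1-o(1),\qquad\theta_1\leq(1+o(1))/k .
$$
Hence $\theta_1=(1+o(1))/k$, and after a reflection we may assume that $z=k-o(k)$.
The fluid at positions greater than $\min(r,r')$ then contributes $o(1)$ to $A_1$ and $B_1$.
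Therefore
$$
M(\alpha-)-\lambda r'=-A_1+o(1),\qquad M(\beta+)-\lambda r=-B_1+o(1).
$$
By \eqref{drift}, we have $M(\beta+)=M(\alpha-)+r-r'-\eps_1$, so the two left sides differ by $o(1)$.
It follows that
\begin{equation}\label{offset}
M(\alpha-)=\lambda r'-1+o(1),\qquad M(\beta+)=\lambda r-1+o(1).
\end{equation}
As $B_0$ and $A_2$ are $o(1)$ and $M$ is constant on bands, we conclude that
\begin{equation}\label{rows}
r_0=r'-1,\qquad r'_2=r-1 .
\end{equation}

\smallskip
\emph{Step 2: an adjacent band is longer than $3/k$.}
We claim this for the band before $P_1$ if $\Delta=1$, and for the band after $P_1$ if $\Delta=-1$.
Since $\theta_1=(1+o(1))/k$, at least $(1-o(1))k$ edges in the strip between rows $r$ and $r'$ lie in the time interval $[\alpha,\beta]$.
Their squares satisfy $|d_i-1|\leq\eps$ and meet the horizontal line at height $z+\Delta/2$.
So only $o(k)$ other squares meet this line.

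By \eqref{rows} and Lemma~\ref{cost}(b), an amount $1-o(1)$ of fluid crosses this strip on its way between the two pairs that bound the band in question.
If the band had length at most $3/k$, the edges used would have flux at most $4/k$, and their squares would meet the same horizontal line.
Their total flux would then be at most $K\eps+o(k)\cdot4/k=o(1)$, a contradiction.

\smallskip
\emph{Step 3: an integer lies close to $\alpha$.}
Put
$$
J_{1}=\Big[-\frac{1.01}k,\frac{0.01}k\Big],\qquad J_{-1}=\Big[-\frac{0.01}k,\frac{1.01}k\Big].
$$
By Step 2 and Lemma~\ref{pairs}, the interval $\alpha+J_\Delta$ contains no time of a pair other than $P_1$.

Let $t>0$ be small.
Take the straight ruler with center $z-t$, and change its spacing continuously from $1$ to $\mu=1+(\eps_1+2t)/\Delta$.
The line $L_j$ moves by $j(\mu-1)$, and only the indices $-k-1\leq j\leq o(k)$ matter.
Hence every height in $[0,k]$ that is crossed is congruent modulo $1$ to a point of $\alpha+J_\Delta$.
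The only pole crossed is thus the sink of $P_1$, which is crossed upward by $L_\Delta$.
So the final ruler has $W=0$.

Suppose that no line crosses $0$ or $k$.
Initially, $F^+-F^-=M(\alpha-)-\lambda r=\Delta-1+o(1)$ by \eqref{offset}.
By \eqref{moments}, this quantity changes only when the sink is crossed, and it then changes by $-\Delta+o(1)$.
Its final value is therefore $-1+o(1)$.
But the final ruler has $\ell=k$, so $|\nu|=\lambda-\mu=O(\eps)$ by \eqref{mass}, and $F^\pm=O(k\eps)=o(1)$.
This contradiction shows that some line crosses $0$ or $k$.
In particular, $\alpha+J_\Delta$ contains an integer.

\smallskip
\emph{Step 4: conclusion.}
If $p\geq3$, then Step 3 shows that the band between $P_2$ and $P_3$ is free.
Since $u_2$ and $u_3$ are $o(1)$, this contradicts Lemma~\ref{cost}.
So $p=2$.

Suppose that $\Delta=-1$, so that $\Delta_2=2$.
By \eqref{rows}, all four poles have height $z+O(1)$.
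Take the straight ruler with center $r_2+\alpha_2-t$, and increase its spacing from $1$ to $\lambda+t$.
The sink of $P_2$ is crossed.
No other pole is crossed, because the lines near the poles move by only $O(\eps)$.
So the final ruler has $W=0$, and \eqref{mass} excludes $\ell=k$.
As in Step 3, it follows that $\alpha_2+J_1$ contains an integer.
So does $\alpha+J_{-1}$.
Hence some translate of $P_2$ has its source at a time in $[\alpha-0.02/k,\alpha+2.02/k]$, contrary to Lemma~\ref{pairs} and Step 2.

Thus $\Delta=1$ and $\Delta_2=0$.
The poles of $P_1$ bound the interval $G=(z,z+1+\eps_1)$.
By \eqref{rows}, the poles of $P_2$ bound an interval $G'\subset(z-1,z)$.
The ruler in the statement is the final ruler of Step 3, so it has $W=0$.
Its spacing exceeds $1$ and one of its lines has left $(0,k)$, so it has $\ell=k-1$.
\end{proof}

\subsection{The sharp inequality}

\begin{proof}[Proof of Theorem~\ref{sharp}]
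We keep the assumption \eqref{assume} and use only the statement of Proposition~\ref{structure}, which is symmetric under reflection.
Put
$$
\zeta=\lambda-\lambda_0,\qquad\omega=k(\lambda_0-1),
$$
so that $\zeta$ is the length of $G'$ and $\omega=o(1)$.
We will prove that
\begin{equation}\label{goal}
\lambda_0\leq(k-1)\omega+O(k\zeta).
\end{equation}
For large $k$, this gives $1+\eps=\lambda_0+\zeta\leq k(k-1)(\lambda_0-1+\zeta)=k(k-1)\eps$, which contradicts \eqref{assume}.

Let $\mathcal R_t$ be the ruler in Proposition~\ref{structure}.
For small $t$, let $N$ and $N'$ be the numbers of its lines in $(0,k)$ that lie above and below $G$, respectively.
Then $N+N'=k-1$, and the numbers
$$
\tau=z+(N+1)\lambda_0-k,\qquad\tau'=N'\lambda_0-z
$$
are nonnegative and satisfy $\tau+\tau'=\omega$.
For $Y\in[z,z+\lambda_0]$, define
\begin{align*}
\Phi^+(Y)&=\sum_i(b_i-Y)_+-k\sum_{j=0}^{N}(k-Y-j)+(z+\lambda_0-Y),\\
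\Phi^-(Y)&=\sum_i(Y-a_i)_+-k\sum_{j=0}^{N'}(Y-j)+(Y-z).
\end{align*}
Call a ruler \emph{admissible} if its center $Y$ lies in $G$, its other lines avoid $G\cup G'$, and it has exactly $N$ lines in $(Y,k)$ and $N'$ lines in $(0,Y)$.
Substituting $C=k-\one_G-\one_{G'}$ in \eqref{moments}, we see that every admissible ruler satisfies
\begin{equation}\label{FPhi}
F^\pm=\Phi^\pm(Y)+O(k\zeta),
\end{equation}
where the error comes from the integrals of $\one_{G'}$.
We obtain \eqref{goal} by estimating
$$
Q=\Phi^+(z)+\Phi^-(z+\lambda_0)
$$
from both sides.

\smallskip
\emph{Step 1: $Q\leq(k-1)\omega+O(k\zeta)$.}
Let $\nu$ be the measure of $\mathcal R_t$.
By \eqref{mass}, $|\nu|\to\omega+\zeta$ as $t\to0$.
Apply the first formula of \eqref{moments} to $\mathcal R_t$, and the second to the same lines with $L_1$ as center.
As in \eqref{FPhi}, we get
$$
Q=\lim_{t\to0}\int\big(\rho_++(1-\rho)_+\big)\,d\nu+O(k\zeta).
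$$
The measure $\nu$ is supported in $(-N',N+1)$.
If $N,N'\geq1$, the integrand is at most $k-1$, and we are done.

By symmetry, it remains to treat $N=0$.
Then $z+\lambda_0=k$, so $\tau=0$ and $\tau'=\omega$.
The integrand is at most $k-1$ except at the atoms $\rho_{ij}$ with $j=-N'=1-k$.
Such an atom has $\sigma_{ij}=-1$ and $w_{ij}(\rho_{ij}-j)=a_i-L_j\geq\tau'=\omega$, so it contributes at most $kw_{ij}-\omega$.
Hence the integral is at most $k|\nu|-\omega$ if there is such an atom, and at most $(k-1)|\nu|$ otherwise.
Both bounds have limit at most $(k-1)\omega+k\zeta$.

\smallskip
\emph{Step 2: admissible rulers exist.}
Fix $\delta$ with $\zeta<\delta<1/(4k)$.
For $Y\in[z,z+\lambda_0]$, put
$$
\mu(Y)=\frac{k-Y}{N+1/2},\qquad L(Y)=Y+\mu(Y).
$$
We claim that for every generic $Y\in G$, there is an admissible ruler with center $Y$ and
\begin{equation}\label{choice}
L(Y)<L_1<L(Y)+\delta .
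\end{equation}
Let $\mu_+$ range over $(\mu(Y),\mu(Y)+\delta)$.
If $N=0$, then $L_1>k$, as required.
If $N\geq1$, then $\mu(Y)>1/2$ because $\tau=o(1)$, and so $L_N<k<L_{N+1}$.
Also $L_1>L(Y)\geq L(z)>z+\lambda_0$.
The lines $L_1,\dots,L_N$ are more than $1/2$ apart and move by less than $1/4$.
So at most one of them can meet $G'$, and it does so for a set of $\mu_+$ of measure at most $\zeta<\delta$.
Thus a suitable $\mu_+$ exists, and we choose $\mu_-$ symmetrically.
In particular, \eqref{FPhi} and continuity give
\begin{equation}\label{nonneg}
\Phi^\pm\geq-O(k\zeta)\quad\text{on }[z,z+\lambda_0].
\end{equation}

\smallskip
\emph{Step 3: $Q\geq\lambda_0-O(k\zeta)$.}
For generic $Y\in G$, we have $\#\{i\mid b_i>Y\}+\#\{i\mid a_i<Y\}=(k^2-1)+(k-1)$.
It follows that $\Phi^+$ and $\Phi^-$ have the same derivative
$$
s(Y)=k(N+1)-1-\#\{i\mid b_i>Y\},
$$
which is a nondecreasing integer-valued function.
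Choose $z\leq Y_1\leq Y_2\leq z+\lambda_0$ such that $s\leq-1$ on $(z,Y_1)$, $s=0$ on $(Y_1,Y_2)$, and $s\geq1$ on $(Y_2,z+\lambda_0)$.
With $D=Y_2-Y_1$, we have
$$
Q\geq\Phi^+(Y_1)+\Phi^-(Y_2)+\lambda_0-D .
$$
So it suffices to show that
\begin{equation}\label{flat}
\Phi^+(Y_1)+\Phi^-(Y_2)\geq D-O(k\zeta).
\end{equation}
If $D=0$, this follows from \eqref{nonneg}.

Assume that $D>0$, and put $I=(Y_1,Y_2)$.
The functions $\Phi^\pm$ are constant on $I$.
Since $s$ and $C$ are constant there as well, $I$ contains no $a_i$ or $b_i$.
For an admissible ruler with center $Y\in I$, counting incidences with $L_0,\dots,L_N$ gives
$$
\sum_i\sum_{j\geq0}\sigma_{ij}=s(Y)=0,\qquad
\sum_i\sum_{j\geq0}\sigma_{ij}d_i=(N+1)k-\sum_{b_i>Y}d_i=:m^+ .
$$
Hence $\nu((0,\infty))=m^+$, and this number is the same for all such rulers.
Likewise $m^-=\nu((-\infty,0))$ is constant, and $m^++m^-=\lambda$ by \eqref{counts}.
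We claim that
\begin{equation}\label{oneside}
\Phi^+\geq\min(D,m^+)-O(k\delta)\quad\text{on }I .
\end{equation}

For each $Y\in I$, take an admissible ruler that satisfies \eqref{choice}.
Call $Y$ \emph{high} if some square has $a_i<Y$ and $b_i>L(Y)+\delta$.
Such a square has $\sigma_{i0}=1$, and by \eqref{local} it contributes $Y-a_i\geq Y-Y_1$ to $F^+$.
Call $Y$ \emph{low} if some square has $a_i>Y$ and $b_i<L(Y)$.
Such a square has $\sigma_{i0}=-1$ and contributes $a_i-Y\geq Y_2-Y$.
Both conditions are open in $I$.
There are three cases.

If some $Y$ is both high and low, then $F^+\geq D$ for its ruler.

If some $Y$ is neither, then every square with $\sigma_{i0}\neq0$ has $b_i\in[L(Y),L(Y)+\delta]$.
There are $O(k)$ such squares: those with $d_i>1/2$ meet a common horizontal line, and there are $O(1)$ others by \eqref{variance}.
All atoms with $j\geq1$ have position greater than $1$, so \eqref{local} gives
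$$
F^+\geq m^+-\sum_{\sigma_{i0}\neq0}|b_i-L_1|\geq m^+-O(k\delta).
$$

Otherwise, since $I$ is connected, all its points are high or all its points are low.
Letting $Y\to Y_2$ or $Y\to Y_1$, respectively, we find rulers with $F^+\geq D-\delta$.

In each case, \eqref{FPhi} gives \eqref{oneside}.
By reflection, the same estimate holds for $\Phi^-$ and $m^-$.
Since $m^\pm\geq0$ and $m^++m^-=\lambda\geq D$, we have $\min(D,m^+)+\min(D,m^-)\geq D$.
Letting $\delta\downarrow\zeta$, we obtain \eqref{flat}.
Steps 1 and 3 now give \eqref{goal}.
\end{proof}

Theorem~\ref{main} is the combination of Theorems~\ref{lower}, \ref{strict} and~\ref{sharp}.
It also answers, for every $n$, the part of the question of Staton--Tyler that compares $g$ with $h$.

\begin{corollary}
Let $n\neq2,3,5$ be a positive integer.
Then $h(n)=g(n)$ if and only if $n+1$ is not a perfect square.
\end{corollary}

\begin{proof}
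Equality when $n+1$ is not a perfect square is recorded in \cite[Section 1]{BKU24}.
If $n=k^2-1$ with $k\geq3$, then $h(n)<k-1/k=g(n)$ by Theorem~\ref{main}.
\end{proof}

\end{document}
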